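\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Do Carmo's problem for $\delta$-stable hypersurfaces]{Counterexamples to do Carmo's problem for $\delta$-stable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq3$ and $0<\delta<\frac{n-2}{4(n-1)}$. We construct complete noncompact $\delta$-stable hypersurfaces of nonzero constant mean curvature in $\RR^{n+1}$, and complete two-sided $\delta$-stable minimal hypersurfaces in the round sphere $\SS^{n+1}$. They are trees of spheres joined by catenoidal necks. For $0<\delta<\frac{n-2}{n}$, we also construct $\delta$-stable minimal hypersurfaces in $\RR^{n+1}$ with infinitely many ends and exponential volume growth; this range is sharp for $n=3,4$.
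\end{abstract}

\maketitle

\section{Introduction}

Let $M^n\to X^{n+1}$ be a connected two-sided immersed hypersurface, with unit normal $\nu$, second fundamental form $A$, and constant mean curvature $H=\operatorname{div}_M\nu$. Given $\delta>0$, we call $M$ \textit{$\delta$-stable} if
\[
\int_M|\D\varphi|^2\geq\delta\int_M\big(|A|^2+\Ric_X(\nu,\nu)\big)\varphi^2\qquad\text{for all }\varphi\in C^1_c(M).
\]
The case $\delta=1$ is the usual strong stability. Many theorems on stable hypersurfaces persist for some $\delta<1$, and one would like to know how far $\delta$ can be lowered; see \cite{TZ,HLW,CMMR,MP}.

Do Carmo \cite{dC} asked whether a complete noncompact stable hypersurface of constant mean curvature in $\RR^{n+1}$ must be minimal. The answer is affirmative for $n=3,4$ \cite{Cheng,ENR}, for $n=5$ \cite{CHL}, for $n=6$ \cite{Wang}, and, by recent work of Nelli--Pontuale \cite{NP2}, for all $n\leq11$. The problem for $\delta$-stable hypersurfaces is studied in \cite{NP1}; see also \cite[Section 1.2]{MP}. In particular, \cite{NP1} gives an affirmative answer for \textit{every} $\delta>0$ and every $n$ when the volume growth is subexponential. A closely related theorem of Catino--Mastrolia--Roncoroni \cite{CMR} states that $\SS^{n+1}$ contains no complete two-sided stable minimal hypersurface when $n\leq5$.

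We show that, without a growth assumption, the $\delta$-stable versions of both statements fail in every dimension $n\geq3$. The range of $\delta$ always contains $(0,\frac18)$, and it tends to $(0,\frac14)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $n\geq3$, $0<\delta<\frac{n-2}{4(n-1)}$, and $\lambda>0$. Let $X^{n+1}$ be a simply connected space form, and let $H$ be the mean curvature of a geodesic sphere in $X$. Then there is a complete noncompact two-sided immersion $M^n\to X$ such that:
\begin{enumerate}[label={(\roman*)},nosep]
\item $M$ has constant mean curvature $H$ and bounded second fundamental form,
\item $\int_M|\D\varphi|^2\geq\int_M(\delta|A|^2+\lambda)\varphi^2$ for all $\varphi\in C^1_c(M)$.
\end{enumerate}
\end{theorem}

Since $\lambda$ is arbitrary, it absorbs the ambient Ricci term, and we obtain:

\begin{corollary}\label{cor:doCarmo}
Let $n\geq3$ and $0<\delta<\frac{n-2}{4(n-1)}$. For each $H\neq0$, there is a complete noncompact $\delta$-stable immersed hypersurface of constant mean curvature $H$ in $\RR^{n+1}$.
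\end{corollary}

\begin{corollary}\label{cor:sphere}
Let $n\geq3$ and $0<\delta<\frac{n-2}{4(n-1)}$. Then the round sphere $\SS^{n+1}$ contains a complete two-sided $\delta$-stable immersed minimal hypersurface.
\end{corollary}

The explicit range of $\delta$ is the main point. By Brooks' theorem \cite{Brooks}, the universal cover of a closed example with nonamenable fundamental group is $\delta$-stable for some unspecified $\delta>0$. This applies to the doublings of Kapouleas--Zou \cite{KZ} in $\SS^4$; see Meeks--P\'erez--Ros \cite{MPR} for the same phenomenon for periodic minimal surfaces in $\RR^3$. In hyperbolic space, where the ambient term has the favorable sign, there are even stable examples for certain $H>n$ \cite{GMM,Wang}.

Our construction also applies to minimal hypersurfaces in $\RR^{n+1}$. When $\delta=1$ these have only one end \cite{CSZ}, whereas the catenoid is $\frac{n-2}n$-stable \cite{TZ}. For $n=3,4$ and $\delta>\frac{n-2}n$, complete two-sided $\delta$-stable minimal hypersurfaces have Euclidean volume growth, and are in fact flat; see \cite{HLW,CMMR,CW,Ranieri}. Below this threshold, both the number of ends and the volume growth are out of control.

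\begin{theorem}\label{thm:ends}
Let $n\geq3$ and $0<\delta<\frac{n-2}n$. There is a complete two-sided $\delta$-stable minimal immersion $M^n\to\RR^{n+1}$ with bounded second fundamental form, infinitely many ends, and exponential intrinsic volume growth.
\end{theorem}

To prove Theorem \ref{thm:main}, we attach many tiny half-catenoids to a geodesic sphere, matching them with Green's functions as in Fakhi--Pacard \cite{FP} and in the doubling constructions of \cite{Kap,KZ}. Each half-catenoid ends orthogonally on its own totally geodesic mirror. The mirrors are among the unknowns, so the necks do not have to be balanced against each other. Repeated reflection then produces a hypersurface modeled on a tree.

Two effects compete on this tree. The curvature of a neck lowers the spectrum of $-\Delta-\delta|A|^2$, while the loss of flux through it raises the spectrum. They have the same order in the size of the neck. An explicit computation shows that the second one prevails exactly when $\delta<\frac{n-2}{4(n-1)}$, the constant of the conformal Laplacian. On each sphere, all necks but one lead away from the root of the tree. They act as small absorbing obstacles, as in the crushed ice problem \cite{RT}, and enough of them produce the constant $\lambda$.

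For Theorem \ref{thm:ends} we replace the sphere by a hyperplane with three necks. There it suffices that each neck is subcritical. We verify this with the barrier $r^{2-n}$, which appears in Bour--Carron \cite{BC} and was used by Antonelli--Xu \cite{AX} to preserve spectral Ricci bounds under connected sums.

\begin{remark}
Our results do not reach $\delta=1$, and we do not know whether the range in Theorem \ref{thm:main} is optimal. It is the limit of the method; see Remark \ref{rem:limit}. We do not claim that the examples are embedded or proper.
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ends}}

\subsection{Notations and setups}\label{sec:setup}

We treat the two theorems together. In both cases the necks are scaled to unit size, and $D\gg1$ is the spacing between them.

\smallskip
\noindent\textbf{Case S} (for Theorem \ref{thm:main}). Scale $X$ so that the given geodesic sphere is isometric to the unit sphere $\SS^n$, and let $\kappa$ be the curvature of $X$. Near this sphere the metric is $\Omega(s)^2(g_{\SS^n}+\mathrm ds^2)$, where
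\begin{equation}\label{eq:Omega}
\Omega(0)=1,\qquad n\Omega'(0)=H,\qquad(\log\Omega)''(0)=-\kappa,\qquad\kappa+H^2/n^2=1.
\end{equation}
Given a parameter $\Lambda\geq1$, define $\tau>0$ by
\begin{equation}\label{eq:tau}
D^{-n}=\Lambda\tau^2.
\end{equation}
Note that $\tau D\to0$ as $D\to\infty$. Let $X_\tau$ be $X$ with its metric multiplied by $\tau^{-2}$. The sphere becomes a round sphere $\Sigma$ of radius $1/\tau$, near which the metric is
\begin{equation}\label{eq:metric}
\Omega(\tau t)^2(g_\Sigma+\mathrm dt^2).
\end{equation}
Let $\{p_1,\dots,p_N\}\subset\Sigma$ be the preimage of a maximal $D$-separated subset of $\Sigma/\{\pm1\}$. These points are $D$-separated, and the balls $B(p_i,D)$ cover $\Sigma$ with bounded overlap.

\smallskip
\noindent\textbf{Case E} (for Theorem \ref{thm:ends}). Set $\tau=H=0$, $\Lambda=1$, $\Omega\equiv1$, $\Sigma=\RR^n$, and $X_\tau=\RR^{n+1}$. Let $N=3$, and let $p_1,p_2,p_3\in\Sigma$ have mutual distance $D$.

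\smallskip
In both cases we write $r_i:=d_\Sigma(\cdot,p_i)$, $\rho:=\min_ir_i$, and $\Sigma_K:=\{\rho\geq K\}$. Near $p_i$ we use normal coordinates $y\in\RR^n$ on $\Sigma$. The unit catenoid is
\[
\cC:=\big\{(y,t):r=|y|\geq1,\ t=\pm z(r)\big\},\qquad z(r):=\int_1^r\frac{\mathrm ds}{\sqrt{s^{2n-2}-1}},
\]
and $T:=z(\infty)$ is finite. We set $\cC^+:=\cC\cap\{t\geq0\}$, $\cC_K:=\cC\cap\{r\leq K\}$, and $\cC_K^+:=\cC^+\cap\cC_K$.

The next lemma provides our building block. It is proved in Section \ref{sec:block}.

\begin{lemma}\label{lem:block}
Fix $\Lambda$. For all large $D$ there is a two-sided immersed hypersurface $P\to X_\tau$, of class $C^{2,\alpha}$ up to its boundary $\p_1P\sqcup\dots\sqcup\p_NP$ and with constant mean curvature $\tau H$, such that:
\begin{enumerate}[label={(\roman*)},itemsep=2pt]
\item $\p_iP$ lies in a totally geodesic hypersurface $\Pi_i$, which $P$ meets orthogonally along $\p_iP$.
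\item $P$ is the union of $N$ boundary collars and of a graph $t=u(x)$ over $\Sigma_{10}$. For a constant $C_\Lambda$ independent of $D$,
\begin{equation}\label{eq:u}
|u|\leq C_\Lambda,\qquad|\D u|+\rho|\D^2u|\leq C_\Lambda\,\rho^{-n/2}.
\end{equation}
\item For fixed $K\geq10$, let $P_{i,K}$ be the union of the $i$-th collar and the graph over $\{10\leq r_i\leq K\}$. It is parametrized by $\cC_K^+$, by a map that preserves the coordinate $y$ for $r\geq10$. As $D\to\infty$, its induced metric and $|A|^2$ converge uniformly to those of $\cC_K^+$, uniformly in $i$.
\end{enumerate}
\end{lemma}

Let $\Gamma$ be the free product of $N$ groups of order two, with generators $s_1,\dots,s_N$. It acts on $X_\tau$ by letting $s_i$ be the reflection across $\Pi_i$. Define
\[
M:=(\Gamma\times P)/\sim,\qquad(\gamma,x)\sim(\gamma s_i,x)\quad\text{for }x\in\p_iP,
\]
and map $M$ to $X_\tau$ by $(\gamma,x)\mapsto\gamma\cdot x$. Near a point of $\p_iP$, the union of $P$ and its mirror image is the graph of the even extension of a $C^{2,\alpha}$ function with zero normal derivative. Hence it is $C^{2,\alpha}$, and smooth by elliptic regularity. The normals of adjacent copies agree, since $\nu$ is tangent to $\Pi_i$ along $\p_iP$. Thus $M$ is a connected two-sided immersed hypersurface without boundary, with mean curvature $\tau H$ and bounded second fundamental form. It consists of isometric copies of $P$ arranged along the $N$-regular tree, so it is complete and noncompact.

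It remains to estimate the quadratic form
\[
Q(\varphi):=\int_M|\D\varphi|^2-\delta|A|^2\varphi^2,\qquad\varphi\in C_c^1(M).
\]

\begin{prop}\label{prop:spectral}
In Case S, let $0<\delta<\frac{n-2}{4(n-1)}$. There are $c,\Lambda_0>0$, depending only on $n,\delta,X,H$, such that for each $\Lambda\geq\Lambda_0$ and all sufficiently large $D$ we have
\[
Q(\varphi)\geq c\Lambda\tau^2\int_M\varphi^2.
\]
In Case E, let $0<\delta<\frac{n-2}n$. Then $Q\geq0$ for all sufficiently large $D$.
\end{prop}

We deduce the theorems first, and prove Proposition \ref{prop:spectral} in the next subsection.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\lambda$ is arbitrary, we may normalize $X$ as in Case S. Choose $\Lambda\geq\Lambda_0$ with $c\Lambda\geq\lambda$, and then $D$ large. After scaling $X_\tau$ back to $X$, the hypersurface $M$ has mean curvature $H$, and Proposition \ref{prop:spectral} becomes (ii).
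\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
In Case E, $M$ is minimal, and it is $\delta$-stable for large $D$. Each copy of $P$ is noncompact with compact boundary, so $M$ has infinitely many ends. Fix a compact connected domain $P'\subset P$ containing $\p P$. A ball of radius $Ck$ about a fixed point of $M$ contains at least $2^k$ copies of $P'$, with $C$ independent of $k$. Hence the volume growth is exponential.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spectral}}

We begin with the necks. Let $\ell$ be the signed arclength from the waist along the meridians of $\cC$, and set $w:=\mathrm dr/\mathrm d\ell$. Then
\[
\frac{\mathrm dt}{\mathrm d\ell}=r^{1-n},\qquad1-w^2=r^{2-2n},\qquad|A|^2=n(n-1)r^{-2n}.
\]
Denoting $t$-derivatives by primes, we have $r'=r^{n-1}w$ and $w'=(n-1)r^{-n}$. For a function $\psi=\psi(t)$, the equation $\Delta\psi+\delta|A|^2\psi=0$ reads
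\begin{equation}\label{eq:ODE}
\psi''+\delta q\psi=0,\qquad q:=n(n-1)r^{-2}.
\end{equation}
Here $q$ extends continuously to $[-T,T]$.

\begin{lemma}\label{lem:neck}
Let $0<\delta<\frac{n-2}n$. There are constants $\mu_+\in\RR$ and $\mu_->0$ such that, for all large $K$ and all Lipschitz $\varphi$ on $\cC_K$,
\[
\int_{\cC_K}|\D\varphi|^2-\delta|A|^2\varphi^2\geq\mu_+b^+-\mu_-b^-,\qquad b^\pm:=\int_{\SS^{n-1}}\varphi\big(K\vartheta,\pm z(K)\big)^2\,\mathrm d\vartheta.
\]
If $\delta<\frac{n-2}{4(n-1)}$, then we can take $\mu_+>0$.
\end{lemma}

\begin{proof}
We use two explicit solutions. The function $\psi_0:=r^{2-n}$ has $\psi_0'=(2-n)w$, so it solves \eqref{eq:ODE} with $\delta_0:=\frac{n-2}n$. Next let $\beta:=\frac{n-2}{2(n-1)}$ and $\psi_1:=(1+w)^\beta$. Since $r^{-n}=(1-w^2)^{1-\beta}$ and $r^{n-2}=(1-w^2)^{-\beta}$, we get
\[
\psi_1'=(n-1)\beta(1-w)^{1-\beta},\qquad\psi_1''=-(n-1)^2\beta(1-\beta)\,r^{-2}\psi_1=-\frac{n(n-2)}4\,r^{-2}\psi_1.
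\]
So $\psi_1$ solves \eqref{eq:ODE} with $\delta_1:=\frac{n-2}{4(n-1)}$. Both functions are $C^1$ on $[-T,T]$, positive in the interior, and zero at $-T$. Moreover $\psi_1(T)>0$ and $\psi_1'(T)=0$.

Let $\psi$ solve \eqref{eq:ODE} with $\psi(-T)=0$ and $\psi'(-T)=1$, and suppose $\delta<\delta_j$. The Wronskian $W:=\psi'\psi_j-\psi\psi_j'$ satisfies
\begin{equation}\label{eq:wronskian}
W'=(\delta_j-\delta)\,q\,\psi\,\psi_j
\end{equation}
and $W(-T)=0$. At a first zero $t_0\in(-T,T]$ of $\psi$, this would give $0<W(t_0)=\psi'(t_0)\psi_j(t_0)\leq0$. Hence $\psi>0$ on $(-T,T]$ and $W(T)>0$. When $j=1$, the latter says that $\psi'(T)>0$. Now increase the initial value $\psi(-T)$ slightly. The new solution is positive on all of $[-T,T]$, and it still has $\psi'(T)>0$ if $\delta<\delta_1$.

Integrating $\int_{\cC_K}\psi^2|\D(\varphi/\psi)|^2\geq0$ by parts, and using $r^{n-1}\p_\ell=\p_t$, we obtain
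\[
\int_{\cC_K}|\D\varphi|^2-\delta|A|^2\varphi^2\geq\frac{\psi'}\psi\big(z(K)\big)\,b^+-\frac{\psi'}\psi\big(-z(K)\big)\,b^-.
\]
The two coefficients converge to $(\psi'/\psi)(\pm T)$ as $K\to\infty$, and the lemma follows.
\end{proof}

\begin{remark}\label{rem:limit}
If $\delta\geq\delta_1$ and $\psi>0$ solves \eqref{eq:ODE} on $[-T,T]$, then for $j=1$ we have $W(-T)<0$, and $W'\leq0$ by \eqref{eq:wronskian}. Hence $\psi'(T)<0$, and the argument gives no positive $\mu_+$.
\end{remark}

We turn to the region between the necks. For a compactly supported Lipschitz function $\varphi$ on $\Sigma_K$, not necessarily zero on the boundary, set
\[
E:=\int_{\Sigma_K}|\D\varphi|^2,\qquad b_i:=\int_{\SS^{n-1}}\varphi\big(\exp_{p_i}(K\vartheta)\big)^2\,\mathrm d\vartheta,\qquad B:=\sum_ib_i.
\]

\begin{lemma}\label{lem:sheet}
Suppose $10\leq K\leq D/4$ and $\tau D\leq1$. With $C=C(n)$, we have
\begin{align}
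&\int_{\Sigma_K}\rho^{-n-2}\varphi^2\leq CK^{-2}(E+B),\qquad\max_ib_i\leq CK^{2-n}(E+B),\label{eq:sheet1}\\
&\int_{\Sigma_K}\varphi^2\leq CD^n(E+B)\qquad\text{in Case S.}\label{eq:sheet2}
\end{align}
\end{lemma}

\begin{proof}
The annuli $U_i:=\{K\leq r_i<D/2\}$ are disjoint, and uniformly bi-Lipschitz to Euclidean annuli. Let $E_i:=\int_{U_i}|\D\varphi|^2$, and define $b_i(s)$ like $b_i$, with $s$ in place of $K$. The Cauchy--Schwarz inequality along radial segments gives
\begin{equation}\label{eq:radial}
\big|b_i(s)^{1/2}-b_i^{1/2}\big|^2\leq CK^{2-n}E_i,\qquad K\leq s\leq D/2.
\end{equation}
Integrating in $s$, we find
\begin{equation}\label{eq:annulus}
\int_{U_i}\rho^{-n-2}\varphi^2\leq CK^{-2}(b_i+E_i),\qquad\int_{U_i}\varphi^2\leq CD^n(b_i+E_i).
\end{equation}

Let $U_i':=\{D/4\leq r_i<D/2\}$. Extend $\varphi$ from each $U_i'$ into $B(p_i,D/4)$ with comparable Dirichlet energy. This gives a function $\hat\varphi$ on $\Sigma$ that equals $\varphi$ on $\Sigma_{D/4}$ and satisfies $\int_\Sigma|\D\hat\varphi|^2\leq CE$. In Case S, the Poincar\'e inequality yields
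\[
\int_{B(p_i,D)}\hat\varphi^2\leq C\int_{U_i'}\varphi^2+CD^2\int_{B(p_i,D)}|\D\hat\varphi|^2.
\]
Summing over $i$ and using \eqref{eq:annulus}, we get $\int_\Sigma\hat\varphi^2\leq CD^n(E+B)$. Together with \eqref{eq:annulus}, this proves \eqref{eq:sheet2}.

Since $\tau^2D^n\leq1$, the Sobolev inequality on $\Sigma$ gives in both cases
\begin{equation}\label{eq:sobolev}
\|\hat\varphi\|_{L^{2n/(n-2)}}^2\leq C\int_\Sigma\big(|\D\hat\varphi|^2+\tau^2\hat\varphi^2\big)\leq C(E+B).
\end{equation}
By H\"older's inequality, $\int_{U_i'}\varphi^2\leq CD^2(E+B)$. So $b_i(s)\leq CD^{2-n}(E+B)$ for some $s\in[D/4,D/2]$, and the bound on $b_i$ follows from \eqref{eq:radial}. Finally,
\[
\int_{\Sigma_{D/2}}\rho^{-n-2}\varphi^2\leq CD^{-2}(E+B).
\]
This follows from \eqref{eq:sheet2} in Case S, and from \eqref{eq:sobolev} and H\"older's inequality in Case E. Adding \eqref{eq:annulus} completes the proof.
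\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spectral}]
The parameters are chosen in the order $\Lambda,K,D$. Fix $\delta'>\delta$ in the same range as $\delta$, and fix $\eta\in(\delta/\delta',1)$. Let $\mu_\pm$ be $\eta$ times the constants given by Lemma \ref{lem:neck} for $\delta'$.

Cut $M$ into \textit{sheets}, which are copies of the graph over $\Sigma_K$, and \textit{necks}, which are unions of two adjacent copies of some $P_{i,K}$. Choose a root of the tree. Identify each neck with $\cC_K$ so that the upper half is the one closer to the root.

By Lemma \ref{lem:block}(iii), for large $D$ the Dirichlet integral on a neck is at least $\eta$ times that on $\cC_K$. Since $|A_\cC|>0$ on the compact set $\cC_K$ and $\delta<\eta\delta'$, we also have $(\delta|A|^2+D^{-n})\,\mathrm{dvol}\leq\eta\delta'|A_\cC|^2\,\mathrm{dvol}_\cC$. Therefore
\begin{equation}\label{eq:trueneck}
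\int_{\text{neck}}|\D\varphi|^2-\delta|A|^2\varphi^2\geq D^{-n}\int_{\text{neck}}\varphi^2+\mu_+b^+-\mu_-b^-.
\end{equation}
We assign each boundary term to the adjacent sheet. A sheet then receives $\mu_+b_i$ from all of its necks, except for at most one, from which it receives $-\mu_-b_i$.

Now use \eqref{eq:metric} and \eqref{eq:u}. If $K$ and $D$ are large depending on $\Lambda$, then the Dirichlet integral and the volume form of a sheet agree with those of $\Sigma_K$ up to a factor $2$. Moreover, on a sheet,
\[
|A|^2\leq C_0\big(\tau^2+|\D^2u|^2\big)\leq C_0\tau^2+C_0C_\Lambda^2\,\rho^{-n-2},
\]
where $C_0$ does not depend on $\Lambda$. Let $S$ be the integral of $|\D\varphi|^2-\delta|A|^2\varphi^2$ over a sheet, plus the boundary terms assigned to it. As $\delta<1$, \eqref{eq:sheet1} gives
\[
\begin{aligned}
S&\geq\tfrac12E+\mu_+B-(|\mu_+|+\mu_-)\max_ib_i-2C_0\int_{\Sigma_K}\big(\tau^2+C_\Lambda^2\rho^{-n-2}\big)\varphi^2\\
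&\geq\tfrac12E+\mu_+B-\frac{C_\Lambda'}K(E+B)-2C_0\tau^2\int_{\Sigma_K}\varphi^2,
\end{aligned}
\]
with $C'_\Lambda$ independent of $K$ and $D$.

In Case E we have $\tau=0$, and $B\leq3CK^{2-n}(E+B)$ by \eqref{eq:sheet1}. Thus $S\geq0$ for large $K$, whatever the sign of $\mu_+$.

In Case S we have $\mu:=\min\{\frac12,\mu_+\}>0$. Choose $K$ so large that $C_\Lambda'/K\leq\mu/2$. By \eqref{eq:sheet2} and \eqref{eq:tau},
\[
S\geq\frac\mu2(E+B)-2C_0\tau^2\int_{\Sigma_K}\varphi^2\geq\Big(\frac{\mu\Lambda}{2C}-2C_0\Big)\tau^2\int_{\Sigma_K}\varphi^2.
\]
Here $\mu,C,C_0$ are independent of $\Lambda$. In both cases, we conclude by summing over the sheets and using \eqref{eq:trueneck}.
\end{proof}

\section{Construction of the building block}\label{sec:block}

In this section we prove Lemma \ref{lem:block}. Fix $\alpha\in(0,1)$. Constants may now depend on $\Lambda$, but not on $D$ or $i$. Limits refer to $D\to\infty$ and are uniform in $i$. In Case S we replace $\Sigma$ by $\Sigma/\{\pm1\}$, work in the metric \eqref{eq:metric}, and lift the result at the end. The purpose is to make
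\[
L:=\Delta_\Sigma+n\tau^2
\]
invertible. Since $\rho\leq D$ in Case S, we have $\tau\leq\rho^{-n/2}$ in both cases. Fix a cutoff function $0\leq\chi\leq1$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and write $\chi_R:=\chi(\rho/R)$.

Let $P_0$ be $\Sigma_2$ with a copy of $\cC_2^+$ attached along each boundary sphere. The coordinate $y$ identifies $\{r_i<D/2\}\subset P_0$ with a part of $\cC^+$, on which $\rho=r$. Give $P_0$ a reference metric that interpolates between the catenoid metric on $\{\rho\leq2\}$ and $g_\Sigma$ on $\{\rho\geq4\}$, and define
\[
\|v\|_2:=\sup|v|+\sup_x\rho(x)^{n/2}\|\D v\|_{C^{1,\alpha}(B(x,1))},\qquad
\|f\|_0:=\sup_x\rho(x)^{n+1}\|f\|_{C^{0,\alpha}(B(x,1))}.
\]

\smallskip
\noindent\textbf{The graph equation.} Let $H[u]$ be the mean curvature of the graph $t=u(x)$ in the metric \eqref{eq:metric}, with respect to the upward normal. The conformal change formula gives
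\[
\begin{aligned}
\cM(u)&:=\Omega(\tau u)\sqrt{1+|\D u|^2}\,\big(\tau H-H[u]\big)\\
&\ =\Delta u-\frac{\D^2u(\D u,\D u)}{1+|\D u|^2}+\tau\Big(H\Omega(\tau u)\sqrt{1+|\D u|^2}-n(\log\Omega)'(\tau u)\Big).
\end{aligned}
\]
By \eqref{eq:Omega} we have $\cM(u)=Lu+\cQ(u)$, where
\[
\cQ(u)=-\frac{\D^2u(\D u,\D u)}{1+|\D u|^2}+\tau^3u^2k_1+\tau|\D u|^2k_2
\]
and $k_1,k_2$ are fixed smooth functions of $(\tau u,|\D u|^2)$. Each term contains three factors among $\tau,\D u,\D^2u$. Since $\frac{3n}2\geq n+\frac32$, it follows that for $u,v,v'$ bounded in $\|\cdot\|_2$,
\begin{equation}\label{eq:cubic}
\cQ(u),\quad\mathrm d\cQ_u(v),\quad\mathrm d^2\cQ_u(v,v')\quad\text{are}\quad O(\rho^{-n-3/2})\ \text{ on }\Sigma_4,
\end{equation}
in the $C^{0,\alpha}$ norm on unit balls.

\smallskip
\noindent\textbf{Green's functions.} Let $G_j$ be the multiple of the Green's function of $L$ with pole $p_j$ that is asymptotic to $r_j^{2-n}/(n-2)$. In Case E it equals this function. In Case S, scaling from the unit projective space gives
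\begin{equation}\label{eq:green}
|\D^kG_j|\leq C_kr_j^{2-n-k},\qquad\Big|\D^k\Big(G_j-\frac{r_j^{2-n}}{n-2}\Big)\Big|\leq C_k\tau r_j^{3-n-k},
\end{equation}
the latter for $r_j\leq1/\tau$. The same bounds hold for any other pole. At a point where $\rho=r_i$, we have $r_j\geq D/2$ for all $j\neq i$, and
\begin{equation}\label{eq:sums}
\sum_{j\neq i}r_j^{2-n}\leq C,\qquad\sum_{j\neq i}r_j^{1-n}\leq CD^{-n/2}.
\end{equation}
This is clear in Case E. In Case S, compare the sums with integrals over the disjoint balls $B(p_j,D/4)$. This bounds them by $CD^{-n}\tau^{-2}$ and $CD^{-n}\tau^{-1}$, and \eqref{eq:tau} applies. Consequently, in both cases,
\begin{equation}\label{eq:sums2}
\sum_j(1+r_j)^{2-n}\leq C,\qquad\sum_j(1+r_j)^{1-n}\leq C(1+\rho)^{-n/2}.
\end{equation}

Let $f$ be supported in $\Sigma_{10}$ with $\|f\|_0\leq1$, and let $L^{-1}f$ be its Green's potential on $\Sigma$. We have $|f|\leq C\sum_j(1+r_j)^{-n-1}$, and
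\[
\int_\Sigma d(x,x')^{k-n}(1+r_j(x'))^{-n-1}\,\mathrm dx'\leq C(1+r_j(x))^{k-n},\qquad k=1,2.
\]
So \eqref{eq:sums2} gives $|L^{-1}f|\leq C$ and $|\D L^{-1}f|\leq C(1+\rho)^{-n/2}$. Schauder estimates on unit balls, applied after subtracting a constant, then yield
\begin{equation}\label{eq:potential}
\|(1-\chi_4)L^{-1}f\|_2\leq C\|f\|_0.
\end{equation}

The function $e(r):=z(r)-T+\frac{r^{2-n}}{n-2}$ satisfies $e^{(k)}=O(r^{4-3n-k})$ for $r\geq2$. Define
\[
u_0:=-\sum_jG_j+\chi_{D/4}\,e(\rho)\quad\text{on }\Sigma_2,\qquad a_i:=-T-\sum_{j\neq i}G_j(p_i).
\]
By \eqref{eq:green}--\eqref{eq:sums2}, the numbers $a_i$ and the function $u_0$ are bounded, $|\D^ku_0|\leq C_k\rho^{-n/2}$ for $k\geq1$, and
\begin{equation}\label{eq:u0conv}
u_0-a_i\to z(r_i)\qquad\text{smoothly on }\{2\leq r_i\leq K\},\text{ for each fixed }K.
\end{equation}
Furthermore $Lu_0=L(\chi_{D/4}e)=O(\rho^{2-3n})$, so \eqref{eq:cubic} gives
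\begin{equation}\label{eq:u0error}
\cM(u_0)=O(\rho^{-n-3/2})\qquad\text{on }\Sigma_4,
\end{equation}
again in the $C^{0,\alpha}$ norm on unit balls.

\smallskip
\noindent\textbf{The nonlinear problem.} In the coordinates $(y,t-a_i)$, the ambient metric converges smoothly on compact sets to the Euclidean metric. Given a small affine function $\theta$ on $\RR^n$, let $\Pi_{i,\theta}$ be the totally geodesic hypersurface tangent to $\{t=a_i+\theta(y)\}$ at $y=0$. It exists because the ambient curvature is constant. Over $\{|y|\leq10\}$ it is a graph $t=a_i+\pi_{i,\theta}(y)$, and $\pi_{i,\theta}(y)\to\theta(y)$ smoothly in $(\theta,y)$. Define the shear
\[
\Psi_{i,\theta}(y,t):=\Big(y,\ t+a_i+\chi_2\,\pi_{i,\theta}(y)+(1-\chi_2)\big(u_0(y)-a_i-z(|y|)\big)\Big).
\]
Let $\nu$ be the upward unit normal of $\cC^+$, so that $\nu\cdot\p_t=w$, and $\nu=(-y,0)$ on the waist. Fix a rotationally symmetric vector field $Y$ along $\cC^+$ with $Y\cdot\nu>0$, such that $Y=\nu$ near the waist and $Y=\p_t$ for $r\geq2$.

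For $v$ with $\|v\|_2$ small and $\Theta=(\theta_i)_i$ with $\max_i|\theta_i|$ small, define an immersion $F$ of $P_0$ as follows. On $\{r_i\leq5\}$ it is
\[
F(x):=\Psi_{i,\theta_i}\big(x+v(x)Y(x)\big),
\]
and on $\Sigma_4$ it is the graph of $u_0+v$. The two definitions agree on the overlap. Since $Y$ is horizontal on the waist, $F$ maps $\p_iP_0$ into $\Pi_{i,\theta_i}$. Set
\[
\Phi(v,\Theta):=\Big(m\,(\tau H-H_F),\ \big(\langle\nu_F,\nu_{\Pi_{i,\theta_i}}\rangle|_{\p_iP_0}\big)_i\Big),
\]
where $m:=\chi_4+(1-\chi_4)\Omega(\tau u)\sqrt{1+|\D u|^2}$ with $u=u_0+v$. On $\Sigma_8$, the first component is $\cM(u_0+v)$. We measure the first component by $\|\cdot\|_0$, and the second by the maximum of the $C^{1,\alpha}$ norms. We seek a zero of $\Phi$.

For fixed $K$, by \eqref{eq:u0conv}, the restriction of $\Phi$ to $\{r_i\leq K\}$ converges, together with its derivatives in $(v,\theta_i)$, to the corresponding operator for $\cC^+\subset\RR^{n+1}$. The latter vanishes at $0$. On $\Sigma_8$ we have \eqref{eq:cubic}, and by \eqref{eq:u0error} the region $\Sigma_K$ contributes at most $CK^{-1/2}$ to $\|\Phi(0)\|$. Therefore
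\begin{equation}\label{eq:Phi}
\|\Phi(0)\|\to0,\qquad\|\mathrm d^2\Phi\|\leq C\quad\text{on a ball about $0$ of radius independent of }D.
\end{equation}

Let $\cL:=\mathrm d\Phi_0$, and let $\cL_\infty$ be its limit on $\cC^+$. The variation $(v,\theta)$ has normal speed $h:=(Y\cdot\nu)v+\chi_2\theta w$. Along the waist its tangential part is $\theta\p_\ell$, and $\p_\ell w=n-1$, so $\nu\cdot\p_t$ varies by $-\p_\ell h+(n-1)\theta$. The upward normal of the mirror varies by $-\D\theta$. Thus
\[
\cL_\infty(v,\theta)=\Big(m_0\,(\Delta+|A|^2)h,\ \ -\p_\ell h+(n-1)\theta+y\cdot\D\theta\Big),\qquad m_0:=\chi_4+\frac{1-\chi_4}w.
\]

\begin{lemma}\label{lem:model}
Let $K\geq10$, let $f\in C^{0,\alpha}(\cC^+)$ be supported in $\cC_K^+$, and let $g\in C^{1,\alpha}(\p\cC^+)$. There is a solution of $\cL_\infty(v,\theta)=(f,g)$, linear in $(f,g)$, such that
\[
|\theta|+\|v\|_{C^{2,\alpha}(\cC^+)}+\sum_{k=0}^3\sup_{r\geq2K}r^{n-1/2+k}|\D^kv|\leq C_K\big(\|f\|_{C^{0,\alpha}}+\|g\|_{C^{1,\alpha}}\big).
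\]
\end{lemma}

\begin{proof}
It suffices to find $(h,\theta)$ with these bounds. Normalize the data to have norm one. Split them into the spherical harmonics of degree at most $1$ and the remainder.

For the first part, the interior equation reduces to finitely many regular ODEs in $\ell$. We take the solution $h$ that vanishes for $r\geq K$. The boundary equation then determines $\theta$, because $\theta\mapsto(n-1)\theta+y\cdot\D\theta$ is an isomorphism from the affine functions onto the harmonics of degree at most $1$.

For the remainder we take $\theta=0$. The horizontal components of $\nu$ are Jacobi fields of degree $1$. Their radial part $r^{1-n}$ is positive and satisfies the Neumann condition on the waist. Hence
\[
\int_{\cC^+}(\p_\ell h)^2+\Big(\frac{n-1}{r^2}-|A|^2\Big)h^2\geq0
\]
for all compactly supported $h$, with no boundary condition. The next eigenvalue of $\SS^{n-1}$ after $n-1$ is $2n$. So if $h$ has only harmonics of degree at least $2$, then
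\[
\int_{\cC^+}|\D h|^2-|A|^2h^2\geq(n+1)\int_{\cC^+}\frac{h^2}{r^2}.
\]
As $|A|^2\leq n(n-1)r^{-2}$, the left side controls $\int|\D h|^2+r^{-2}h^2$. The Lax--Milgram theorem gives a solution $h$ for which this integral is at most $C_K$. Elliptic estimates give the local $C^{2,\alpha}$ bounds, and $|h|\leq C_Kr^{(2-n)/2}$.

To improve the decay, let $I:=\|h(\ell,\cdot)\|_{L^2(\SS^{n-1})}$ and $V:=2nr^{-2}-|A|^2$. Then $\Delta I\geq VI$ wherever $r>K$ and $I>0$. For $a:=n-\frac12$ we have
\[
\Delta r^{-a}=\big(\tfrac32a+o(1)\big)r^{-a-2}\quad\text{as }r\to\infty,\qquad\tfrac32a<2n.
\]
Thus $V>0$ and $\Delta r^{-a}\leq Vr^{-a}$ for large $r$. Since $I\to0$ at infinity, the maximum principle gives $I\leq C_Kr^{-a}$. Interior estimates at scale $r$ now give the stated decay.
\end{proof}

\begin{lemma}\label{lem:inverse}
For large $D$, the operator $\cL$ has a right inverse $\cR$ whose norm is bounded independently of $D$.
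\end{lemma}

\begin{proof}
Let $(f,g)$ have norm at most $1$. Take $K\geq10$ and $R\geq8K$, to be fixed below. First set
\[
v':=(1-\chi_4)L^{-1}\big((1-\chi_K)f\big).
\]
By \eqref{eq:potential}, $\|v'\|_2\leq C$ with $C$ independent of $K$. Since $v'$ vanishes near the boundary, we can write $(f,g)-\cL(v',0)=(f',g)$, and $\|f'\|_0\leq C$. On $\Sigma_{2K}$ we have $f'=-\mathrm d\cQ_{u_0}(v')$, so \eqref{eq:cubic} gives
\[
\|(1-\chi_{2K})f'\|_0\leq CK^{-1/2}.
\]

Next apply Lemma \ref{lem:model}, with $4K$ in place of $K$, to the part of $(\chi_{2K}f',g)$ near each $p_i$. Call the solution $(v_i,\theta_i)$. Then $\cL_\infty(\chi_Rv_i,\theta_i)$ differs from these data by a term supported in $\{R\leq r\leq2R\}$ and of size $C_KR^{-n-3/2}$. Its norm is therefore at most $C_KR^{-1/2}$. For fixed $K$ and $R$, replacing $\cL_\infty$ by $\cL$ causes a further error $o(1)$. The functions $\chi_Rv_i$ have disjoint supports for large $D$. Hence the linear map
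\[
\cR_0(f,g):=\Big(v'+\sum_i\chi_Rv_i,\ (\theta_i)_i\Big)
\]
has norm at most $C_K$, and
\[
\|\cL\cR_0-\mathrm{Id}\|\leq CK^{-1/2}+C_KR^{-1/2}+o(1).
\]
Choose $K$, then $R$, then $D$ so that this is at most $\frac12$, and set $\cR:=\cR_0(\cL\cR_0)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
By \eqref{eq:Phi} and Lemma \ref{lem:inverse}, for large $D$ the map $\xi\mapsto\xi-\Phi(\cR\xi)$ is a contraction of the closed ball of radius $2\|\Phi(0)\|$. Its fixed point gives a zero $(v,\Theta)=\cR\xi$ of $\Phi$ whose norm tends to $0$. Let $P$ be the corresponding hypersurface, lifted to $X_\tau$ in Case S, and let $\Pi_i$ be the complete totally geodesic hypersurfaces extending the mirrors. Then $P$ has mean curvature $\tau H$ and satisfies (i). In the coordinates $(y,t-a_i)$, the map $F$ converges in $C^2(\cC_K^+)$ to the inclusion, which gives (iii).

The function $u=u_0+v$ satisfies $|u|\leq C$ and $|\D u|+|\D^2u|\leq C\rho^{-n/2}$. It remains to improve the Hessian bound at points $x$ with $\rho(x)\geq20$. On $B(x,\rho(x)/2)$, write $\cM(u)=0$ as
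\[
a^{jk}\D^2_{jk}u=f,\qquad a^{jk}:=g_\Sigma^{jk}-\frac{\D^ju\,\D^ku}{1+|\D u|^2}.
\]
The coefficients are uniformly elliptic, and the bounds above give $|\D a|\leq C\rho^{-1}$ and $|f|+\rho|\D f|\leq C\tau\rho^{-n/2}$. The Schauder estimate at scale $\rho(x)$, applied to $u-u(x)$, yields
\[
|\D^2u|\leq C\big(\rho^{-1}+\tau\big)\rho^{-n/2}\leq C\rho^{-1-n/2}.
\]
This proves (ii).
\end{proof}

\end{document}
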